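\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}
\def\p{\partial}
\let\vp=\varphi
\let\ep=\varepsilon
\let\sm=\setminus

\title[Scalar curvature on klt pairs]
{K\"ahler metrics with prescribed scalar curvature on klt pairs:
a priori estimates across the singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a priori estimates for K\"ahler metrics with bounded entropy and scalar curvature bounded in $L^p$, $p>n$, on an arbitrary compact K\"ahler klt pair. Under a qualitative growth condition, such a metric uniformly dominates a K\"ahler form on the whole variety, and is uniformly conic on compact subsets of the normal crossing locus. For $p>2n$, in particular for cscK metrics, the logarithm of its volume ratio has globally bounded gradient. Both exponents are sharp. Finally, we apply the estimates to singular cscK metrics that are limits of solutions of twisted equations on a resolution.
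\end{abstract}

\maketitle

\section{Introduction}

Chen--Cheng \cite{CC1,CC2} proved that a constant scalar curvature K\"ahler (cscK) metric on a compact manifold is controlled by its entropy. Li--Wang--Zheng \cite[Theorem 1.1]{LWZ} extended this to log smooth klt pairs: for a conic cscK metric, the entropy bounds the potential, the logarithm $F$ of the volume ratio, the gradient of $F$, and the metric itself. For singular klt pairs they expected higher order estimates on compact sets away from the divisor.

The singular case has since been studied by Zheng \cite{Z2}, Pan--T\^o--Trusiani \cite{PTT}, Boucksom--Jonsson--Trusiani \cite{BJT} and Pan--T\^o \cite{PT}. Most recently, Liu \cite{Liu} obtained singular cscK metrics on polarized klt varieties with coercive Mabuchi functional. On a general klt variety, the available zero order estimates are global, but the second order ones are local or carry a weight vanishing on the exceptional divisor. Our goal is to prove estimates that hold up to the singular set, on every klt pair, and with the cscK equation relaxed to an integral bound.

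Let $(X,D)$ be a compact klt pair of dimension $n\ge2$, with a K\"ahler form $\omega$ and an adapted measure $\mu$. Denote by $X_{snc}$ the locus where the pair is log smooth, and put $M:=X_{snc}\sm\Supp D$. For a metric $\omega_\vp=\omega+dd^c\vp$ with $\sup\vp=0$, let $S$ be its scalar curvature on $M$, and set
$$F:=\log\frac{\omega_\vp^n}{\mu},\qquad H(\vp):=\int_M F\,\omega_\vp^n .$$
As in any a priori estimate, some regularity is assumed at the outset. We ask that $\vp$ be \emph{admissible} (Definition \ref{adm}). On $X_{snc}$ this is weaker than the regularity assumed in \cite{LWZ}. Near $X\sm X_{snc}$, it allows the metric to degenerate at any polynomial rate and puts no condition on the gradient of $F$. None of the constants in this definition enter the estimates.

\begin{theorem}\label{main}
Let $p>n$, and let $\vp$ be admissible with
$$H(\vp)\le\Lambda,\qquad \|S\|_{L^p(\omega_\vp^n)}\le\Lambda .$$
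Then the following hold, with constants depending only on $(X,D,\omega,\mu)$, $p$, $\Lambda$ and the indicated subscripts:
\begin{enumerate}
\item[(i)] the $C^0$ and non-degeneracy estimates
$$\sup_M|\vp|+\sup_M|F|\le C;$$
\item[(ii)] the global $C^2$-estimate
$$\omega_\vp\ge C^{-1}\omega\quad\text{on } X;$$
\item[(iii)] the conic $C^2$-estimate: on each compact subset $K$ of a chart of $X_{snc}$ adapted to $D$,
$$C_K^{-1}\omega_{cone}\le\omega_\vp\le C_K\,\omega_{cone};$$
\item[(iv)] the global gradient $F$-estimate
$$\big\||\p F|_\vp\big\|_{L^r(\omega_\vp^n)}\le C_r\quad\text{for } 1\le r<\infty \text{ with } \frac1r>\frac1p-\frac1{2n},$$
and $\sup_M|\p F|_\vp\le C$ if $p>2n$.
\end{enumerate}
\end{theorem}

When $X=X_{snc}$ and $S$ is constant, this gives \cite[Theorem 1.1]{LWZ}. On a singular pair, (ii) is the natural global form of the $C^2$-estimate, since the reverse inequality fails already for orbifold metrics. We show in the Appendix that (i)--(iii) are false for $p=n$, and that the last assertion of (iv) is false for $p=2n$.

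Integral bounds on the scalar curvature were considered on smooth manifolds by Lu--Seyyedali \cite{LS}, and in the range $p>n$ by Li--Zhang--Zheng \cite{LZZ} in their study of the Calabi flow. Our contribution concerns the singular case, where (ii) and (iv) appear to be new on a general klt variety even for constant $S$. The closest results assume a lower bound on the \emph{Ricci} curvature. Under that assumption, Chen--Chiu--Hallgren--Sz\'ekelyhidi--T\^o--Tong \cite{CCHSTT} proved the K\"ahler current property (ii). Guo--Song--Sturm \cite{GSS}, following Sz\'ekelyhidi \cite{Sz}, proved the RCD property, which contains gradient bounds for eigenfunctions. For a singular cscK metric the Ricci form contains the term $-dd^cF$, and no such lower bound is known.

The proof passes through an estimate of $W^{2,p}$ type without a weight.

\begin{theorem}\label{w2p}
Under the assumptions of Theorem \ref{main}, for every $1\le q<\infty$,
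$$\int_M(\tr_{\omega_\vp}\omega)^q\,\omega_\vp^n\le C_q,\qquad \int_M|dd^cF|_\vp^2\,\omega_\vp^n\le C .$$
\end{theorem}

The difficulty is to integrate by parts. On a resolution, exceptional divisors of positive discrepancy contribute negative Ricci curvature, so the usual estimates for smooth approximations degenerate. We work on $M$ instead. As in \cite{CCHSTT}, we use that exceptional divisors have zero volume. This allows integration by parts for functions of logarithmic size, but for nothing larger.

Two observations bring the equations into this range. First, the Chern--Lu inequality, used for integral estimates in \cite{PTT}, can be written as a \emph{linear} inequality in divergence form for $\log\tr_{\omega_\vp}\omega$ (Lemma \ref{CL}). Second, in the Bochner formula for $\log(1+e^{F/2}|\p F|^2)$, the only second derivatives with a bad sign are those in $dd^cF$, and these can be bounded in $L^2$ with no curvature assumption. This takes the place of the improved Kato inequality used in \cite{CCHSTT}. The weight $e^{F/2}$ and the auxiliary Monge--Amp\`ere equations come from Chen--Cheng.

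Finally, admissibility holds for limits of the twisted equations on a resolution, on which the construction in \cite{Liu} is based.

\begin{theorem}\label{limit}
Let $X$ be a compact K\"ahler klt variety. Let $\omega_\vp$ be a cscK metric on $X_{reg}$ which is a limit of bounded solutions of the twisted equations, in the sense of Section \ref{twisted}. Then $\vp$ is admissible. Hence $\omega_\vp$ is a K\"ahler current, and $|\p F|_\vp$ is bounded on $X_{reg}$.
\end{theorem}

We do not know whether the growth condition in Definition \ref{adm} is automatic for every singular cscK metric.

\section{Preliminary}

\subsection{Klt pairs}
Let $X$ be a compact connected normal complex space, and let $D=\sum_k(1-\beta_k)D_k$, $0<\beta_k<1$, be such that $(X,D)$ is klt. We allow $D=0$, and write $dd^c=\sqrt{-1}\p\bar\p$. The form $\omega$ is locally the restriction of a K\"ahler form under an embedding in $\mathbb C^N$, and we normalize $\int_X\omega^n=1$. A chart of $X_{snc}$ is \emph{adapted} if $D=\sum_{k\le d}(1-\beta_k)\{z_k=0\}$ in it. There we put
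$$\omega_{cone}:=\sum_{k\le d}\frac{\sqrt{-1}\,dz_k\wedge d\bar z_k}{|z_k|^{2-2\beta_k}}+\sum_{k>d}\sqrt{-1}\,dz_k\wedge d\bar z_k .$$

Fix a log resolution $\pi:Y\to X$, obtained by blowing up, which is an isomorphism over $X_{snc}$ and such that $E:=\pi^{-1}(X\sm X_{snc})=\bigcup E_i$ is a divisor. Let $D'=\bigcup D_k'$ be the strict transform of $\Supp D$, and let $\omega_Y$ be a K\"ahler form on $Y$. We identify $M$ with $Y\sm(E\cup D')$ and omit $\pi^*$. Since $X\sm X_{snc}$ has codimension at least two,
\begin{equation}\label{exc}
\int_E\omega^{n-1}=0 .
\end{equation}

We write $s_G$ for the defining section of a divisor $G$, with a smooth hermitian norm such that $|s_G|<1$. For suitable norms and $e_i>0$, the function $b_E:=\sum e_i\log|s_{E_i}|^2$ satisfies
\begin{equation}\label{kod}
\omega+dd^cb_E\ge c\,\omega_Y\quad\text{on }Y\sm E
\end{equation}
for some $c>0$. Adding a small multiple of $\log|s_{D'}|^2$ gives an $\omega$-psh function $b\le0$, smooth on $M$, which tends to $-\infty$ along $Y\sm M$.

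A smooth hermitian metric on $-(K_X+D)$, with curvature form $\Theta$, determines the \emph{adapted measure}
$$\mu=\prod_i|s_{E_i}|^{2a_i}\prod_k|s_{D'_k}|^{2\beta_k-2}\,dV,\qquad a_i>-1,$$
where $dV$ is a smooth volume form on $Y$. Its Ricci form on $M$ is $\Theta$, and we normalize its mass to be $1$. The volume form of the background metric $\omega_\beta$ of \cite{LWZ} is of this kind.

Fix $A>0$ such that $-A\omega\le\Theta\le A\omega$, and such that the holomorphic bisectional curvature of $\omega$ on $M$ is at most $A$. The latter is possible because this curvature decreases on complex submanifolds.

\subsection{Admissible metrics}

\begin{defn}\label{adm}
A bounded $\omega$-psh function $\vp$ with $\sup\vp=0$ is \emph{admissible} if $\omega_\vp$ is a smooth K\"ahler metric on $M$ and:
\begin{enumerate}
\item[(a)] $F$ is bounded;
\item[(b)] near each point of $X_{snc}$, the function $|\p F|_\vp$ is bounded and $\omega_\vp\ge c\,\omega_{cone}$ for some $c>0$;
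\item[(c)] $|s_E|^{2N}\tr_{\omega_\vp}\omega_Y\in L^{1+\ep_0}(M,\omega_\vp^n)$ for some $N,\ep_0>0$.
\end{enumerate}
\end{defn}

Condition (b) is empty if $D=0$, and it implies (c) if $X=X_{snc}$. Note that $\tr_{\omega_\vp}\omega_Y$ is always integrable. Since $\vp$ is bounded, the currents $\omega_\vp^k$ put no mass on $Y\sm M$.

Until Section \ref{twisted}, $\vp$ is as in Theorem \ref{main}. A constant is \emph{uniform} if it has the dependence stated there. Unless otherwise indicated, integrals and norms $\|\cdot\|_q$ are taken on $M$ with respect to the probability measure $\omega_\vp^n$. Traces, covariant derivatives and pointwise norms refer to $\omega_\vp$. For $(1,0)$-forms we write, in a unitary frame,
$$\langle B,B'\rangle={\rm Re}\sum B_i\overline{B'_i},\qquad \Div B={\rm Re}\sum\nabla_{\bar i}B_i,$$
so that $\Delta=\Div\p=\tr dd^c$. Put
$$u:=\tr\omega,\qquad f:=\Delta F .$$
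Then $\int u=n$, and on $M$ we have
\begin{equation}\label{eqs}
\Ric(\omega_\vp)=\Theta-dd^cF,\qquad |f|\le|S|+Au,\qquad \Delta\vp=n-u .
\end{equation}

\subsection{Auxiliary potentials}
The density of $\mu$ on $Y$ lies in $L^{1+\delta}$ for some $\delta>0$. Hence the following two results apply.

First \cite{Tian}, there are $\alpha>0$ and $C$ such that every $\omega$-psh $\psi$ with $\sup\psi=0$ satisfies
\begin{equation}\label{skoda}
\int_Y e^{-\alpha\psi}\mu\le C .
\end{equation}

Second \cite{EGZ}, if $m\mu$ is a probability measure with $m\in L^r(\mu)$, $r>1$, then $\omega_\psi^n=m\mu$ has a unique bounded $\omega$-psh solution with $\sup\psi=0$, and
\begin{equation}\label{egz}
\|\psi\|_\infty\le C(r,\|m\|_{L^r(\mu)}).
\end{equation}
If $m$ is smooth and positive on $Y$, then $\psi$ is smooth on $M$, by \cite[Theorem B.1]{BBEGZ} and the Evans--Krylov theory.

\begin{lemma}\label{aux}
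Let $g\ge0$ be continuous on $M$ and $\mu$-integrable, and let $K\subset M$ be compact. There is a bounded $\omega$-psh function $\psi$, smooth on $M$, with $\sup\psi=0$ and
$$\tr\omega_\psi\ge n\Big(\frac{ge^{-F}}{2+\|g\|_{L^1(\mu)}}\Big)^{1/n}\quad\text{on }K .$$
For each $r>1$, $\|\psi\|_\infty$ is bounded in terms of $r$ and $\|g\|_{L^r(\mu)}$, independently of $K$.
\end{lemma}
\begin{proof}
Take $\theta\in C_c(M)$ with $0\le\theta\le1$ and $\theta=1$ on $K$. Choose $m\in C^\infty(Y)$ with $1+\theta g\le m\le2+\theta g$, and solve $\omega_\psi^n=m\mu/\int m\mu$. The claims follow from the arithmetic-geometric mean inequality and \eqref{egz}.
\end{proof}

\section{Integration by parts across the singular set}

The constants in this section need not be uniform. Condition (c) is used only in the first lemma.

\begin{lemma}\label{cut}
Let $V\ge0$ be continuous on $M$ and bounded near each point of $X_{snc}$, with $e^V\in L^1$. Then there are $\chi_k\in C_c^\infty(M)$, $0\le\chi_k\le1$, equal to $1$ on any given compact set for large $k$, such that
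$$\int|\p\chi_k|^2+\int(1+V)|\Delta\chi_k|\longrightarrow0 .$$
\end{lemma}
\begin{proof}
Let $G$ be $E$ or $D'$, and put $\rho:=-\log|s_G|^2$. On $M$ we have $dd^c\rho=\theta_G$, a smooth form on $Y$ in the class $2\pi c_1(G)$. Hence $|\Delta\rho|\le C\tr\omega_Y\in L^1$.

Take a smooth concave function $\gamma$ with $\gamma'=1$ on $(-\infty,\frac12]$, $\gamma'=0$ on $[3,\infty)$, and $\gamma''\le-\frac13$ on $[1,2]$. The function $\gamma(\rho/k)$ is smooth on $Y$, and $\omega_\vp^{n-1}$ is a closed current. Therefore $\int\Delta\gamma(\rho/k)=0$, which gives
\begin{equation}\label{flux}
\frac1{3k}\int_{\{k\le\rho\le2k\}}|\p\rho|^2\le\int\gamma'(\rho/k)\Delta\rho
\longrightarrow 2\pi n\int_G\omega^{n-1}.
\end{equation}
Fix a smooth non-increasing $\xi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\xi^G_k:=\xi(\rho/k)$. By \eqref{flux} and \eqref{exc},
\begin{equation}\label{rates}
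\int|\p\xi_k^{G}|^2+|\Delta\xi_k^{G}|=
\begin{cases}O(1/k),&G=D',\\ o(1/k),&G=E.\end{cases}
\end{equation}

The function $\Delta\xi_k^E$ is supported where $|s_E|^{-2}\le e^{2k}$, and there $|\Delta\xi^E_k|\le Ce^{2k}\tr\omega_Y$. Thus (c) gives $\|\Delta\xi_k^E\|_{1+\ep_0}\le Ce^{(2N+2)k}$. Let $m$ be the exponent conjugate to $1+\ep_0$. Since $e^V\in L^1$, we have $\|V1_{\{V>t\}}\|_m\le Ce^{-t/2m}$. Splitting the integral at the level $t=2m(2N+3)k$, we obtain
$$\int(1+V)|\Delta\xi_k^E|\le Ck\int|\Delta\xi_k^E|+Ce^{-k}\longrightarrow0 .$$

Finally, $V$ is bounded on the support of $\xi_k^E$, which is compact in $X_{snc}$. By \eqref{rates}, the functions $\chi_k:=\xi_k^E\xi_{l(k)}^{D'}$ have the required properties if $l(k)\ge k$ is large enough.
\end{proof}

Let $W^{1,2}$ denote the space of locally Lipschitz functions on $M$ with $\|\zeta\|_{1,2}^2:=\int\zeta^2+|\p\zeta|^2<\infty$. By truncation and Lemma \ref{cut} with $V=0$, the compactly supported functions are dense in it.

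By a \emph{profile} we mean a non-decreasing, Lipschitz, piecewise $C^1$ function $\eta:\mathbb R\to[0,\infty)$, which is integrable near $-\infty$ and constant near $+\infty$.

\begin{lemma}\label{remov}
Let $v\in C^\infty(M)$ be bounded above near each point of $X_{snc}$, with $e^v\in L^1$. Suppose that $\Delta v\ge\Div B-a$ on $M$, where $B$ is smooth, $|B|\in L^2$ and $a\in L^1$. Then for every profile $\eta$,
\begin{equation}\label{weak}
\int\eta'(v)|\p v|^2\le\int\eta'(v)|B|^2+2\int\eta(v)\,a .
\end{equation}
\end{lemma}
\begin{proof}
Put $\Gamma(t):=\int_{-\infty}^t\eta$, so that $0\le\Gamma(v)\le C(1+v^+)$. Take $\chi_k$ from Lemma \ref{cut} with $V=v^+$. Multiplying the inequality by $\chi_k\eta(v)$ and integrating by parts gives
$$\int\chi_k\eta'|\p v|^2\le\int\chi_k\big(\eta'\langle B,\p v\rangle+\eta a\big)+\int\Gamma(v)\Delta\chi_k+\int\eta\langle B,\p\chi_k\rangle .$$
The last two terms tend to zero. Use $2\langle B,\p v\rangle\le|B|^2+|\p v|^2$ and let $k\to\infty$.
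\end{proof}

For the next lemma we borrow the device of perturbing to a complete metric from Demailly's $L^2$ theory \cite{Dem}.

\begin{lemma}\label{hess}
If $v\in C^\infty(M)\cap W^{1,2}$ and $\Delta v\in L^2$, then $\|dd^cv\|_2\le\|v-\Delta v\|_2$.
\end{lemma}
\begin{proof}
On any K\"ahler manifold, a compactly supported smooth function $h$ satisfies $\int\sum|h_{i\bar j}|^2=\int(\Delta h)^2$. Hence
\begin{equation}\label{ident}
\int h^2+2|\p h|^2+|dd^ch|^2=\int(h-\Delta h)^2 .
\end{equation}
If the metric is complete, then $\Delta$ is essentially self-adjoint on $C_c^\infty$ \cite{Str}, so \eqref{ident} holds on its whole domain.

As the complement of a divisor in $Y$, the manifold $M$ carries a complete K\"ahler metric $\omega_c$. Put $g:=v-\Delta v$ and $g_j:=\theta_jg$, where $0\le\theta_j\le1$ are smooth cut-off functions exhausting $M$. Choose $\ep_j\searrow0$ so that the $L^2$-norm of $g_j$ for the complete metric $\omega_\vp+\ep_j\omega_c$ is at most $\|g\|_2+1/j$. For this metric, let $h_j:=(1-\Delta_j)^{-1}g_j$.

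By \eqref{ident} and interior elliptic estimates, a subsequence of $h_j$ converges in $C^\infty_{loc}(M)$ to a solution of $h-\Delta h=g$. Fatou's lemma gives $h\in W^{1,2}$ and $\|dd^ch\|_2\le\|g\|_2$. Now $h-v\in W^{1,2}$ is annihilated by $1-\Delta$. It is therefore orthogonal to the dense subspace of compactly supported functions, and so $h=v$.
\end{proof}

\section{The potential estimates}

\subsection{$C^0$ and non-degeneracy estimates}
For cscK metrics, estimates of this kind can be found in \cite{LWZ,PTT,PT,Liu}. The proof below is a variant of Chen--Cheng's argument, close to that of \cite{Liu}, which allows $S\in L^p$.

\begin{proof}[Proof of Theorem \ref{main} (i)]
Fix $p'\in(n,p)$, and put
$$\Phi:=1+|F|+|S|^{p'},\qquad g_1:=\Phi e^F,\qquad g_2:=e^{-\alpha\vp/2}.$$
The hypotheses bound $\|g_1\|_{L^1(\mu)}$, and \eqref{skoda} bounds $\|g_2\|_{L^2(\mu)}$. For a compact set $K$, let $\psi_1,\psi_2$ be the corresponding functions from Lemma \ref{aux}. Then $\psi_2$ is uniformly bounded. For $\ep,\delta\in(0,1)$ and $\lambda:=A+3$, consider
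$$U_\pm:=\pm F+\ep\psi_1+\psi_2+\delta b-\lambda\vp .$$
Since $F$ and $\vp$ are bounded, \eqref{skoda} gives $U_\pm\le C'+\delta b$ and $\int U_\pm\,\mu\ge-C'$. Here $C'$ depends on $\vp$, but not on $K$. We choose $K:=\{\delta b\ge-2C'-1\}$. Then $U_\pm$ attains its maximum over $M$ at a point $x\in K$.

At $x$, equation \eqref{eqs} and Lemma \ref{aux} give
$$0\ge\Delta U_\pm\ge-|S|-\lambda n+c\,\ep\,\Phi^{1/n}+c\,\big(e^{-\alpha\vp/2-F}\big)^{1/n},$$
with $c>0$ uniform. As $p'>n$, the term $\Phi^{1/n}$ forces $|S(x)|+|F(x)|\le C_\ep$. The last term then forces $-\vp(x)\le C_\ep$. Hence $U_\pm\le C_\ep$, and therefore
\begin{equation}\label{c0}
|F|+\delta b\le C_\ep-\ep\psi_1\quad\text{on }M .
\end{equation}

By \eqref{skoda}, $\int e^{(\alpha/\ep)(F+\delta b)}\mu\le C_\ep$. Letting $\delta\to0$, we find that $e^F$ is uniformly bounded in $L^q(\mu)$ for every finite $q$. Thus $\|\vp\|_\infty\le C$ by \eqref{egz}. Moreover, H\"older's inequality now bounds $g_1$ in $L^r(\mu)$ for $1<r<p/p'$. So $\psi_1$ is uniformly bounded, independently of $\delta$. Taking $\ep=\frac12$ and $\delta\to0$ in \eqref{c0} gives $|F|\le C$.
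\end{proof}

Since $\int|f|\le C$, testing the equation $\Delta F=f$ against $\chi_k^2F$ yields
\begin{equation}\label{energy}
\int|\p F|^2\le C .
\end{equation}

\subsection{Sobolev inequality and maximum principle}
Uniform Sobolev inequalities of the following type are due to Guo--Phong--Song--Sturm \cite{GPSS}. In our setting there is a short proof.

\begin{lemma}\label{sob}
For $1<\kappa<\frac n{n-1}$ and $\zeta\in W^{1,2}$, we have $\|\zeta^2\|_\kappa\le C_\kappa\|\zeta\|_{1,2}^2$.
\end{lemma}
\begin{proof}
We may assume that $\zeta$ has compact support $K$ and that $\|\zeta^2\|_\kappa=1$. The function $\gamma:=|\zeta|^{2\kappa-2}$ has norm $1$ in $L^s$, where $s=\frac\kappa{\kappa-1}>n$. Apply Lemma \ref{aux} to $g=\gamma^n$, with $r=s/n$. By (i), the function $v:=\psi-\vp$ is uniformly bounded, and $\Delta v\ge c\gamma-n$ on $K$. Moreover,
$$\int\zeta^2e^v\Delta v=-\int e^v\big(\zeta^2|\p v|^2+2\zeta\langle\p\zeta,\p v\rangle\big)\le\int e^v|\p\zeta|^2 .$$
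Hence $1=\int\gamma\zeta^2\le C\|\zeta\|_{1,2}^2$.
\end{proof}

\begin{corollary}\label{absorb}
Let $s>n$, $0<\nu\le1$, $c_0\ge0$ and $0\le a\in L^s$. If $\zeta\in W^{1,2}$ satisfies $\int|\p\zeta|^2\le c_0+\int a\zeta^2$, then
$$\|\zeta\|_{1,2}^2+\int a\zeta^2\le C\big(c_0+\|\zeta^2\|_\nu\big),$$
where $C$ depends also on $s,\nu$ and $\|a\|_s$.
\end{corollary}
\begin{proof}
Choose $\frac s{s-1}<\kappa<\frac n{n-1}$. By the H\"older and Young inequalities,
$$\int(1+a)\zeta^2\le\ep\|\zeta^2\|_\kappa+C_\ep\|\zeta^2\|_\nu.$$
Apply Lemma \ref{sob} and take $\ep$ small.
\end{proof}

\begin{lemma}\label{mp}
Let $v\in C^\infty(M)$ satisfy \eqref{weak} for every profile. Suppose that $v^+\in L^1$ and $|B|^2,a\in L^s$ for some $s>n$. Then $\sup_Mv\le C$, where $C$ depends also on $s$ and these three norms.
\end{lemma}
\begin{proof}
This is De Giorgi's iteration. Take $\kappa$ as in the last proof, and let $m(t)$ be the volume of $\{v\ge t\}$. For $t,\tau>0$, put $\zeta:=\min\{(v-t)^+,\tau\}$. Inequality \eqref{weak} gives $\int|\p\zeta|^2\le\int_{\{v\ge t\}}|B|^2+2\int\zeta|a|$. Since $\frac1\kappa<1-\frac1s$, Lemma \ref{sob} and H\"older's inequality imply
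$$\|\zeta\|_{2\kappa}^2\le Cm(t)^{1-\frac1s}+C\|\zeta\|_{2\kappa}\,m(t)^{\frac12(1-\frac1s)}+C\|\zeta\|_{2\kappa}^2\,m(t)^{1-\frac1\kappa}.$$
As $m(t)\le\|v^+\|_1/t$, the last term can be absorbed when $t$ exceeds a controlled constant $t_0$. Then
$$\tau^{2\kappa}m(t+\tau)\le Cm(t)^{\kappa(1-1/s)},\qquad t\ge t_0 .$$
The exponent on the right is larger than $1$. Hence $m(t_0+C)=0$.
\end{proof}

\section{The $W^{2,p}$ estimates}

\subsection{The Chern--Lu inequality in divergence form}
The next lemma is local. It holds for any K\"ahler metric $\omega_\vp$ and any smooth real function $F$. For $(1,1)$-forms, we write $\langle\alpha,T\rangle=\sum\alpha_{i\bar j}T_{j\bar i}$ in a unitary frame.

\begin{lemma}\label{CL}
Let $h$ be a K\"ahler metric with holomorphic bisectional curvature at most $A_h\ge0$. Put $u_h:=\tr h$ and $T:=h/u_h$. Then there is a smooth $(1,0)$-form $B$, with $|B|\le|\p F|$, such that
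$$\Delta\log u_h\ge-\Div B-\tfrac14|\p F|^2+\langle\Ric(\omega_\vp)+dd^cF,T\rangle-A_hu_h .$$
\end{lemma}
\begin{proof}
Regard the identity map from $\omega_\vp$ to $h$ as a holomorphic section $\sigma$ of $T^*M\otimes TM$. In a unitary frame for $\omega_\vp$, let $\sigma_i$ be its components and put $\sigma_{ki}:=\nabla_k\sigma_i$. Then
$$h_{i\bar j}=h(\sigma_i,\sigma_j),\qquad\nabla_kh_{i\bar j}=h(\sigma_{ki},\sigma_j).$$
The Chern--Lu formula gives
$$\Delta u_h\ge\sum|\sigma_{ki}|_h^2+\langle\Ric(\omega_\vp),h\rangle-A_hu_h^2 .$$
Put $N_{ki}:=\sigma_{ki}-u_h^{-1}(\p_ku_h)\sigma_i$. Then $|N|^2=\sum|\sigma_{ki}|_h^2-|\p u_h|^2/u_h$, and so
\begin{equation}\label{cl1}
\Delta\log u_h\ge|N|^2/u_h+\langle\Ric(\omega_\vp),T\rangle-A_hu_h .
\end{equation}

The first term on the right is usually discarded, but it controls the derivative of $T$. Indeed $\nabla_kT_{i\bar j}=h(N_{ki},\sigma_j)/u_h$, and the Cauchy--Schwarz inequality gives
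$$\sum_i\Big|\sum_k\nabla_kT_{i\bar k}\Big|^2\le|N|^2/u_h .$$
Define $B_k:=\sum_iT_{k\bar i}F_i$. Since $0\le T\le\omega_\vp$, we have $|B|\le|\p F|$. Moreover,
$$\langle dd^cF,T\rangle=\Div B-{\rm Re}\sum F_i\nabla_{\bar k}T_{k\bar i}\le\Div B+\tfrac14|\p F|^2+|N|^2/u_h .$$
Adding this to \eqref{cl1} proves the lemma.
\end{proof}

Note that $0\le\langle\alpha,T\rangle\le\tr\alpha$ for $\alpha\ge0$. In our situation, \eqref{eqs} therefore gives
\begin{equation}\label{cl2}
\Delta\log u_h\ge-\Div B-\tfrac14|\p F|^2-Au-A_hu_h .
\end{equation}

\subsection{The integral estimate}

\begin{proof}[Proof of Theorem \ref{w2p}]
Put
$$v:=\log u+qF^2-\lambda\vp,\qquad\lambda:=2A+2qA\|F\|_\infty .$$
We have $\Delta F^2=2|\p F|^2+2Ff$. By \eqref{eqs} and \eqref{cl2} with $h=\omega$,
$$\Delta v\ge-\Div B+q|\p F|^2-C_q(1+|S|).$$
Lemma \ref{remov} applies, by (b), \eqref{energy} and $\int u=n$. Take the profile $\eta(t):=e^{q\min\{t,L\}}$. Since $\eta'\le q\eta$ and $|B|\le|\p F|$, the terms containing $|\p F|^2$ have a favourable total sign, and we obtain
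$$\int\eta'(v)|\p v|^2\le2C_q\int(1+|S|)\,\eta(v).$$

The bounded function $\zeta:=\eta(v)^{1/2}$ satisfies $|\p\zeta|^2=\frac q4\eta'(v)|\p v|^2$. Also $\int\zeta^{2/q}\le\int e^v\le C_q$. Corollary \ref{absorb}, with $s=p$ and $\nu=1/q$, bounds $\|\zeta\|_{1,2}$ independently of $L$. Letting $L\to\infty$ gives $\int u^q\le C_q$.

It follows from \eqref{eqs} that
\begin{equation}\label{fp}
\|f\|_p\le C .
\end{equation}
Since $p>2$, Lemma \ref{hess} and \eqref{energy} give $\|dd^cF\|_2\le C$.
\end{proof}

\section{The gradient $F$-estimate}

Put $W:=e^{F/2}|\p F|^2$, and in a unitary frame define
$$P^2:=e^{F/2}\sum\big|F_{ij}+\tfrac12F_iF_j\big|^2,\qquad Q^2:=e^{F/2}\sum|F_{i\bar j}|^2,\qquad\hat f:=e^{F/4}|f| .$$
So far we have uniform bounds for $\|W\|_1$, $\|Q\|_2$ and $\|\hat f\|_p$, and no information on $P$. From
$$W_k=e^{F/2}\sum_i\big((F_{ik}+\tfrac12F_iF_k)F_{\bar i}+F_iF_{k\bar i}\big)$$
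we see that
\begin{equation}\label{kato}
|\p W|\le W^{1/2}(P+Q).
\end{equation}

With $w:=|\p F|^2$, the Bochner formula reads
$$\Delta w=\sum|F_{ij}|^2+\sum|F_{i\bar j}|^2+2\langle\p F,\p f\rangle+\sum(\Theta_{i\bar j}-F_{i\bar j})F_{\bar i}F_j .$$
Moreover, $e^{-F/2}\Delta W=\Delta w+\langle\p w,\p F\rangle+\frac14w^2+\frac12fw$. As observed in \cite{CC1}, the terms $F_{i\bar j}F_{\bar i}F_j$ cancel and a square is completed:
$$\Delta W=P^2+Q^2+2e^{F/2}\langle\p F,\p f\rangle+e^{F/2}\sum\Theta_{i\bar j}F_{\bar i}F_j+\tfrac12fW .$$
In this section we put $B:=2fe^{F/2}\p F$ and $a:=Au+\frac12|f|$. Then
$$2e^{F/2}\langle\p F,\p f\rangle=\Div B-2\hat f^2-fW,$$
and hence
\begin{equation}\label{boch}
\Delta W\ge\Div B+P^2+Q^2-2\hat f^2-aW,\qquad|B|=2\hat fW^{1/2}.
\end{equation}
By Theorem \ref{w2p} and \eqref{fp}, $\|a\|_p\le C$. The next proposition justifies integrating \eqref{boch} over $M$.

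\begin{prop}\label{key}
We have $\int P^2+\int aW\le C$. Moreover, for every profile $\eta=\eta(W)$,
\begin{equation}\label{gweak}
2\int\eta\,(P^2+Q^2)+\int\eta'|\p W|^2\le\int\eta'|B|^2+2\int\eta\,(2\hat f^2+aW).
\end{equation}
\end{prop}
\begin{proof}
Take $\chi_k$ from Lemma \ref{cut} with $V=\log(1+W)$. This is allowed by (b) and \eqref{energy}. Let $\gamma\ge0$ be a Lipschitz, piecewise $C^1$ function on $[0,\infty)$ such that $(1+t)\gamma(t)$ is bounded. Its primitive $\Gamma(t)=\int_0^t\gamma$ satisfies $\Gamma(W)=O(V)$, and $\gamma(W)|B|=O(\hat f)$. Thus $\int\Gamma(W)\Delta\chi_k$ and $\int\gamma(W)\langle B,\p\chi_k\rangle$ tend to zero. Multiplying \eqref{boch} by $\chi_k\gamma(W)$, we obtain
\begin{equation}\label{test}
\int\chi_k\Big(\gamma(P^2+Q^2)+\gamma'|\p W|^2-\gamma'\langle B,\p W\rangle\Big)\le\int\gamma(2\hat f^2+aW)+o(1)
\end{equation}
as $k\to\infty$.

We first choose
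$$\gamma=\gamma_L(t):=\frac L{L+t},\qquad\text{so that}\qquad t\gamma_L'=-\gamma_L(1-\gamma_L).$$
By \eqref{kato}, the bracket in \eqref{test} is at least
\begin{align*}
&\gamma_L(P^2+Q^2)-\gamma_L(1-\gamma_L)\big((P+Q)^2+2\hat f(P+Q)\big)\\
&\qquad\ge\gamma_L^2P^2-2\gamma_LP(Q+\hat f)-2Q\hat f\\
&\qquad\ge\tfrac12\gamma_L^2P^2-3(Q+\hat f)^2 .
\end{align*}
The negative term has a uniformly bounded integral. Letting $k\to\infty$ gives
\begin{equation}\label{Pbound}
\int\gamma_L^2P^2\le C+2\int a\gamma_LW,
\end{equation}
with $C$ independent of $L$. The right side is finite because $\gamma_LW\le L$.

Put $\zeta:=(1+\gamma_LW)^{1/2}$. Since $(t\gamma_L)'=\gamma_L^2$, inequality \eqref{kato} gives $|\p\zeta|\le\frac12\gamma_L(P+Q)$. Hence $\int|\p\zeta|^2\le C+\int a\zeta^2$. As $\int\zeta^2\le1+\int W\le C$, Corollary \ref{absorb} yields $\int a\gamma_LW\le C$. We insert this in \eqref{Pbound} and let $L\to\infty$. This proves the first assertion.

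Now take $\gamma=\eta\gamma_L$ in \eqref{test}. The function $t\eta'(t)$ is bounded on $[0,\infty)$, and $|t\gamma_L'|\le1-\gamma_L$. So all integrands are dominated, independently of $k$ and $L$, by a multiple of the integrable function $P^2+Q^2+\hat f^2+aW$. The terms containing $\gamma_L'$ tend to zero pointwise as $L\to\infty$. Letting $k\to\infty$ and then $L\to\infty$, we get
$$\int\eta(P^2+Q^2)+\int\eta'|\p W|^2\le\int\eta'\langle B,\p W\rangle+\int\eta(2\hat f^2+aW).$$
This implies \eqref{gweak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
It suffices to bound $\|W\|_q$ for finite $q>n$ with $\frac1q>\frac2p-\frac1n$. Such $q$ exist because $p>n$. Choose $\kappa<\frac n{n-1}$ so close to $\frac n{n-1}$ that $\frac1q\ge\frac1\kappa-1+\frac2p$. Define $m>0$ by $q=(m+1)\kappa$, and put $\theta:=\frac m{m+1}$. The choice of $\kappa$ says exactly that
\begin{equation}\label{expo}
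\theta\,\frac p{p-2}\le\kappa .
\end{equation}

Take a profile with $\eta(t)=\min\{1+t,L\}^m$ for $t\ge0$, and put $\zeta^2:=(1+W)\eta(W)$. Since $(1+t)\eta'\le m\eta$, we have
$$|\p\zeta|^2\le\tfrac12(1+m)^2\eta(P^2+Q^2),\qquad\eta'|B|^2\le4m\,\eta\hat f^2,\qquad\eta\le\zeta^{2\theta}.$$
In particular $\zeta\in W^{1,2}$. By \eqref{gweak}, H\"older's inequality, \eqref{expo} and Lemma \ref{sob},
$$\int|\p\zeta|^2\le C\int\hat f^2\zeta^{2\theta}+C\int a\zeta^2\le C\|\zeta\|_{1,2}^{2\theta}+C\int a\zeta^2 .$$
Moreover, $\int\zeta^{2/(m+1)}\le\int(1+W)\le C$. Corollary \ref{absorb} then gives $\|\zeta\|_{1,2}^2\le C+C\|\zeta\|_{1,2}^{2\theta}$. As $\theta<1$, this bounds $\|\zeta\|_{1,2}$ independently of $L$. Lemma \ref{sob} and $L\to\infty$ yield $\|W\|_q\le C_q$.

If $p>2n$, this holds for all finite $q$. Hence $|B|^2=4\hat f^2W$ and $2\hat f^2+aW$ are uniformly bounded in $L^s$ for $n<s<p/2$. Inequality \eqref{gweak} contains \eqref{weak} for $v=W$, and Lemma \ref{mp} gives $\sup W\le C$.
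\end{proof}

\section{The Laplacian estimate}

By (iv), we can fix $s>n$ such that $|\p F|^2$ is uniformly bounded in $L^s$.

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By \eqref{cl2},
$$\Delta\log u\ge-\Div B-\tfrac14|\p F|^2-2Au,\qquad|B|\le|\p F| .$$
The functions $|\p F|^2$ and $u$ are uniformly bounded in $L^s$, and $\int u=n$. Lemmas \ref{remov} and \ref{mp} give $u\le C$, so $\omega_\vp\ge C^{-1}\omega$ on $M$. The inequality extends to $X$ in the sense of currents, because $\vp$ is bounded.
\end{proof}

The conic estimate is now local. We compare with the flat model, and so need no information on the curvature of a global conic background metric.

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Let $U\supset K$ be an open set which is relatively compact in the chart. Put $u_c:=\tr\omega_{cone}$ and $v_0:=\log u_c$. By (i), the volume forms $\omega_\vp^n$ and $\omega_{cone}^n$ are uniformly comparable on $U$. Hence $v_0\ge-C$. Both metrics have uniformly bounded potentials near $\overline U$, so the Chern--Levine--Nirenberg inequality gives $\int_Uu_c\le C$. Thus $v_0$ is uniformly bounded in $L^{2s}(U)$.

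Take $\theta\in C_c^\infty(U)$ with $0\le\theta\le1$ and $\theta=1$ on $K$. By (ii), we have $|\p\theta|^2+|\Delta\theta|\le Cu\le C$. Since $\omega_{cone}$ is flat on $U\cap M$, inequality \eqref{cl2} holds for it with $A_h=0$. Therefore $v:=\theta v_0$, extended by zero, satisfies
\begin{align*}
\Delta v&=\theta\Delta v_0+2\Div(v_0\p\theta)-v_0\Delta\theta\\
&\ge\Div(2v_0\p\theta-\theta B)-C\big(1+|\p F|^2+|v_0|1_U\big).
\end{align*}
By (b), $v$ is bounded above, and $e^v\le1+u_c1_U$. Lemmas \ref{remov} and \ref{mp} give $u_c\le C_K$ on $K$. This is the lower bound in (iii). The upper bound follows because the volume forms are comparable.
\end{proof}

\section{The twisted equations on a resolution}\label{twisted}

In this section $D=0$, so that $M=X_{reg}$. Let $\ep_j,\delta_j\in(0,1]$ tend to zero, and put $\mu_j:=\prod_i(|s_{E_i}|^2+\delta_j)^{a_i}dV$. Consider smooth K\"ahler metrics $\omega_j=\omega+\ep_j\omega_Y+dd^c\vp_j$ on $Y$ which solve
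\begin{equation}\label{tw}
\omega_j^n=e^{F_j}\mu_j,\qquad\Delta_{\omega_j}F_j=\tr_{\omega_j}\Theta_j-c_j ,
\end{equation}
where $-C\omega_Y\le\Theta_j\le C\omega_Y$ and $|c_j|\le C$. We call $\omega_\vp$ a \emph{limit of bounded solutions} if $|\vp_j|+|F_j|\le C$ and $\vp_j\to\vp$ in $C^\infty_{loc}(M)$. We then normalize $\sup\vp=0$.

The perturbed system of \cite[Section 3]{Liu} has the form \eqref{tw}, and it is shown there that an entropy bound implies the bound on $\vp_j$ and $F_j$. Weighted estimates that imply (c) are also proved there. For completeness, we derive the one we need from Lemma \ref{CL}.

\begin{proof}[Proof of Theorem \ref{limit}]
Condition (a) passes to the limit, and (b) is empty. To verify (c), we compute with respect to $\omega_j$, and all constants are independent of $j$. Put
$$\tilde u:=\tr_{\omega_j}\omega_Y,\qquad\psi^\pm:=\sum_i\max\{\pm a_i,0\}\log(|s_{E_i}|^2+\delta_j).$$
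Then $dd^c\psi^\pm\ge-C\omega_Y$, and
$$\Ric(\omega_j)+dd^cF_j=\Ric(dV)-dd^c\psi^++dd^c\psi^- .$$
The pairing of this form with $T=\omega_Y/\tilde u$ is at least $-\Delta\psi^+-C\tilde u$. By \eqref{kod}, we also have $\Delta(b_E-\vp_j)\ge c\tilde u-n$ on $M$. Define
$$v:=\log\tilde u+\psi^++2F_j^2+\lambda(b_E-\vp_j).$$
For a large constant $\lambda$, Lemma \ref{CL} with $h=\omega_Y$ and equation \eqref{tw} give
$$\Delta v\ge-\Div B+2|\p F_j|^2+\tilde u-C,\qquad|B|\le|\p F_j| .$$

For large $\lambda$, the function $e^{2v}$ vanishes to high order along $E$. We may therefore multiply by it and integrate by parts on $Y$:
$$\int e^{2v}\big(2|\p v|^2+2|\p F_j|^2+\tilde u-C\big)\omega_j^n\le2\int e^{2v}|\p F_j||\p v|\,\omega_j^n .$$
Hence $\int e^{2v}\tilde u\,\omega_j^n\le C\int e^{2v}\omega_j^n$. Since $e^v\le C\tilde u$, we get $\int e^{3v}\omega_j^n\le C\int e^{2v}\omega_j^n$, and H\"older's inequality gives $\int e^{2v}\omega_j^n\le C$.

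On the other hand, $e^v\ge c|s_E|^{2N}\tilde u$ for some fixed $N$. Fatou's lemma now gives (c) with $\ep_0=1$. The remaining assertions follow from Theorem \ref{main}.
\end{proof}

\section{Appendix}

We show that the exponents $n$ and $2n$ in Theorem \ref{main} are sharp, already on a flat torus with $D=0$ and $\mu=\omega^n$. Take a chart with $\omega=dd^c|z|^2$, and put $t:=\log|z|^2$. With $\xi$ as in Lemma \ref{cut}, let $\theta_j(t):=1-\xi(-t/j^3)$. This function is $1$ for $t\le-2j^3$ and $0$ for $t\ge-j^3$. Its derivatives of orders $1$ to $4$ are $O(j^{-3})$.

\begin{prop}
On a flat torus of dimension $n\ge2$, there are two sequences of smooth K\"ahler metrics in the class of $\omega$, with entropy tending to zero, such that respectively:
\begin{enumerate}
\item $\|S\|_n\to0$, while $F(0)\to-\infty$ and $\tr\omega(0)\to\infty$;
\item $\|S\|_{2n}\to0$, while $|\p F|(0)\to\infty$.
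\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $a:=-j\theta_j$, and consider $dd^c\Psi(t)$ with $\Psi'=e^{t+a}$. This form equals $e^{-j}\omega$ near the origin and $\omega$ for $t\ge-j^3$. Its eigenvalues are $e^a$, with multiplicity $n-1$, and $e^a(1+a')$. For large $j$, it thus defines a K\"ahler metric in the class of $\omega$, with $F=na+\log(1+a')\le Cj^{-2}$. Its scalar curvature is supported in $\{-2j^3\le t\le-j^3\}$, where
$$|S|=\Big|(n-1)\frac{F'}{\Psi'}+\frac{F''}{\Psi''}\Big|\le Cj^{-2}e^{-t-a}.$$
The radial volume element is at most $Ce^{n(t+a)}dt$. Hence $\int|S|^n\le Cj^{3-2n}\to0$, while $F(0)=-nj$ and $\tr\omega(0)=ne^j$.

(2) Put $\vp_j:=j\,({\rm Re}\,z_1)^3\theta_j(t)$, which is supported in $\{|z|^2\le e^{-j^3}\}$. For Euclidean derivatives we have $|D^2\vp_j|\le Cj|z|$ and $|D^3\vp_j|\le Cj$. Moreover, $D^4\vp_j$ is supported in $\{-2j^3\le t\le-j^3\}$, where $|D^4\vp_j|\le Cj^{-2}|z|^{-1}$. Thus $F\to0$ uniformly. Since $|S|\le C(|D^4\vp_j|+|D^3\vp_j|^2)$, we have
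$$\int|S|^{2n}\le Cj^{3-4n}+Cj^{4n}e^{-nj^3}\longrightarrow0 .$$
Near the origin $F=\log(1+\frac32j\,{\rm Re}\,z_1)$, so $|\p F|(0)=\frac34j$.
\end{proof}

\end{document}
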